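\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\def\logit{\operatorname{logit}}

\begin{document}

\title{\bf A Short Proof of Identifiability for Normal Mixture Models With Nonignorable Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the chance of observing an outcome depends on its value, even a fully parametric model can fail to be identifiable. Miao, Ding and Geng showed that finite normal mixtures are identifiable under a latent monotone missing mechanism, provided that the link function satisfies two tail conditions. We give a short, self-contained proof of this theorem under the same tail conditions. The main observation is that two candidate mechanisms are ordered in the same way, far in the tail, in every mixture component. The identity to be analyzed then has nonnegative terms on one side, and these can be treated one at a time. We also condense the proof for a single normal outcome, and show that the companion theorem on $t$ mixtures needs no tail condition.

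\medskip
\noindent{\bfseries Keywords}: Finite mixture; Link function; Missing not at random; Selection model; Tail behavior.
\end{abstract}

\section{Introduction}

Nonresponse in surveys and medical studies is often related to the quantity being measured. Such data are missing not at random in the sense of \citet{rubin}, and the respondents alone give a distorted picture of the population. A selection model corrects for this by specifying both the outcome distribution and the probability of response given the outcome \citep{heckman,greenlees}. The correction is meaningful only if the observed data can separate these two factors. An instrumental variable helps \citep{wang}, but is often unavailable.

\citet{mdg}, hereafter MDG, obtained identifiability without an instrument for normal, normal mixture and $t$ mixture outcomes. We cite their results by the numbering of the arXiv version. Their main result is Theorem 6, on normal mixtures with a mechanism that depends on the latent component. It contains their Theorem 4 as a special case. The proof rests on preliminary lemmas about limits of ratios and linear independence, and on the classical identifiability of normal mixtures. It first matches the leading components of two candidate models, and then compares a difference of link functions with a remainder formed from all the other components. The remainder has terms of both signs, and cancellation makes its exact order hard to determine.

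Later work has taken other directions. \citet{liu} and \citet{beppu} model the outcome among respondents and use covariates to identify a Logistic mechanism. \citet{sportisse} consider multivariate mixtures with class-specific mechanisms, including normal mixtures with Probit and Logistic links. \citet{morikawa} use the tails of normal mixtures under a Probit mechanism to identify a property of the mechanism, rather than the mixture parameters. We know of no other proof of MDG's theorem for a general link function.

In this paper, we prove the theorem without estimating any remainder. We put the components of both candidate models in one list and examine the first component whose two weights differ. Monotonicity of the link gives all the competing terms the same sign, so they cannot cancel. Ordering normal components by their tails goes back to \citet{teicher}. From MDG we keep the reflection of the outcome, the subtraction of a cross term, and the treatment of a zero slope. The new ingredients are the use of the common sign, the one lemma that we need, and a telescoping argument for $t$ mixtures.

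Section \ref{sec:setup} fixes notation and illustrates the difficulty caused by mixing. Section \ref{sec:normal} treats a single normal outcome, and Section \ref{sec:mix} treats normal and $t$ mixtures. Section \ref{sec:latent} states the main theorem and explains its proof. Section \ref{sec:disc} concludes. Complete proofs follow in the Supplementary Materials.

\section{Notation and a Difficulty With Mixtures}\label{sec:setup}

Let $Y$ be the outcome, and let $R$ equal one when $Y$ is recorded and zero otherwise. If $Y$ has density $f$, the observed distribution is described by the subdensity
\[
p(y)=f(y)P(R=1\mid y).
\]
A parameter is identifiable if it takes the same value in any two members of the model that have the same $p$. Throughout, the link $F$ is a known distribution function that is strictly increasing on the whole line, so $0<F<1$. The monotone missing mechanism is
\begin{equation}\label{eq:mono}
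P(R=1\mid y)=F(\alpha+\beta y).
\end{equation}
As usual, the components of a mixture are distinct and have positive weights, and their labels are immaterial.

The following example shows that mixtures require some restriction on $F$. It is the familiar Logistic formula of linear discriminant analysis, with one of the two groups unobserved.

\begin{example}\label{ex:logit}
For any real $\beta$, let
\[
Y\sim \tfrac12N(0,1)+\tfrac12N(-\beta,1),\qquad \logit P(R=1\mid y)=\beta^2/2+\beta y.
\]
With $\phi$ the standard normal density, $f(y)=\tfrac12\phi(y)(1+e^{-\beta^2/2-\beta y})$. Hence $p(y)=\phi(y)/2$ for every $\beta$, and even knowing the sign of $\beta$ does not identify the model.
\end{example}

\section{Normal Outcomes With Nonignorable Missing Data}\label{sec:normal}

\subsection{The model without covariates}

The first condition of MDG rules out an exactly exponential left tail. The Probit link satisfies it and the Logistic link does not.

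\begin{condition}\label{A}
For each $\delta>0$, the function $e^{-\delta z}F(z)$ tends to $0$ or to $+\infty$ as $z\to-\infty$.
\end{condition}

\begin{theorem}[MDG, Theorem 1]\label{thm:normal}
Let $Y\sim N(\mu,\sigma^2)$, and let the mechanism be (\ref{eq:mono}). Then $\sigma^2$ and $|\beta|$ are identifiable. If the sign of $\beta$ is known, or if Condition \ref{A} holds, then $(\mu,\sigma^2,\alpha,\beta)$ is identifiable.
\end{theorem}

Our proof of this result is a condensed form of the original one. Once the variances are matched, all the conclusions can be read from one identity.

\subsection{The model with covariates}

For a fully observed covariate $X$, consider
\begin{equation}\label{eq:cov}
Y\mid x\sim N\{\mu(x,\gamma),\sigma^2(x,\theta)\},\qquad P(R=1\mid x,y)=F\{g(x,\alpha)+\beta y\},
\end{equation}
where the functions $\mu(\cdot,\gamma)$, $\sigma^2(\cdot,\theta)$ and $g(\cdot,\alpha)$ determine $\gamma$, $\theta$ and $\alpha$, respectively.

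\begin{corollary}[MDG, Theorem 2]\label{cor:cov}
In model (\ref{eq:cov}), $\theta$ and $|\beta|$ are identifiable. Each of the following suffices for identifiability of all the parameters:
\begin{itemize}
\item[(a)] the sign of $\beta$ is known;
\item[(b)] Condition \ref{A} holds;
\item[(c)] no function $a\mu(\cdot,\gamma)+b\sigma^2(\cdot,\theta)+g(\cdot,\alpha)$ with $a\neq0$ is constant.
\end{itemize}
\end{corollary}

\section{Normal and $t$ Mixture Outcomes}\label{sec:mix}

Now let
\begin{equation}\label{eq:mix}
Y\sim\sum_{k=1}^K\pi_kN(\mu_k,\sigma_k^2),
\end{equation}
where $K$ and all the other parameters are unknown. The second condition of MDG concerns the right tail of the link. It holds for the Probit link and for $t$ links.

\begin{condition}\label{B}
For each real $\theta_0$, each $\theta_1>0$, and all $\delta_1,\delta_2\geq0$ that are not both zero, the function
\[
e^{\delta_1z^2+\delta_2z}\,|F(\theta_0+\theta_1z)-F(z)|
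\]
tends to $0$ or to $+\infty$ as $z\to+\infty$.
\end{condition}

We use Conditions \ref{A} and \ref{B} in only one way: if the function in question is bounded, then it tends to zero.

\begin{theorem}[MDG, Theorem 4]\label{thm:mix}
Under Conditions \ref{A} and \ref{B}, all the parameters of model (\ref{eq:mix}) with mechanism (\ref{eq:mono}), including $K$, are identifiable.
\end{theorem}

For heavy-tailed outcomes, let $t_\nu$ be the $t$ density with $\nu$ degrees of freedom, and consider
\begin{equation}\label{eq:tmix}
f(y)=\sum_{k=1}^K\frac{\pi_k}{\omega}\,t_\nu\left(\frac{y-\mu_k}{\omega}\right),\qquad 0<\nu,\omega<\infty .
\end{equation}
Theorem 5 of MDG identifies this model under a third tail condition, their Condition C. That condition can be removed.

\begin{theorem}\label{thm:t}
For every strictly increasing link $F$, all the parameters of model (\ref{eq:tmix}) with mechanism (\ref{eq:mono}), including $K$ and $\nu$, are identifiable.
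\end{theorem}

\section{The Latent Monotone Mechanism}\label{sec:latent}

Let $G$ indicate the component of (\ref{eq:mix}) from which $Y$ is drawn. The latent monotone mechanism of MDG is
\begin{equation}\label{eq:latent}
P(R=1\mid y,G=k)=F\left[\frac{\alpha\psi(\sigma_k)+\beta\{y-\kappa(\mu_k)\}}{\varphi(\sigma_k)}\right],
\end{equation}
where $\psi$, $\varphi$ and $\kappa$ are known functions, and $\psi$ and $\varphi$ are positive. The choice $\psi=\varphi=1$ and $\kappa=0$ gives (\ref{eq:mono}). MDG also assume that $\varphi$ and $\kappa$ are increasing, which we do not need.

\begin{theorem}[MDG, Theorem 6]\label{thm:main}
Under Conditions \ref{A} and \ref{B}, the parameters $K$, $\{(\pi_k,\mu_k,\sigma_k^2):k=1,\ldots,K\}$, $\alpha$ and $\beta$ of model (\ref{eq:mix}) with mechanism (\ref{eq:latent}) are identifiable.
\end{theorem}

To see why, write $f_k$ for the component densities, and $F_k$ and $F_k'$ for the response probabilities in two candidate models. Equality of the observed distributions means that
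\[
\sum_k\pi_kf_k(F_k-F_k')=\sum_k(\pi_k'-\pi_k)f_kF_k'.
\]
Suppose that both slopes are positive. If the weights differ, the right side is asymptotic to a nonzero multiple of one normal density. On the left, the differences $F_k-F_k'$ eventually have a common sign, because $\alpha$ and $\beta$ are shared by all components. So no term on the left can be of larger order than that density. Condition \ref{B} then makes every term of smaller order, which is impossible.

Condition \ref{A} serves only to exclude slopes of different signs. It can therefore be omitted when we know whether $\beta$ is negative, zero or positive. Example \ref{ex:logit} shows that Condition \ref{B} cannot then be omitted as well.

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:main} uses limits of finite sums and one geometric series. It needs no smoothness of the link and no earlier theorem on mixtures.

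Two questions remain. First, we do not know whether Condition \ref{A} alone suffices in Theorems \ref{thm:mix} and \ref{thm:main}. Example \ref{ex:logit} does not decide this, because the Logistic link violates both conditions. Second, the common sign comes from sharing $(\alpha,\beta)$ across components. Mechanisms with separate coefficients for each component need other arguments, and MDG show that they are not identifiable in general.

\begin{thebibliography}{10}

\bibitem[Beppu et al.(2022)]{beppu}
Beppu, K., Choi, J., Morikawa, K., and Im, J. (2022). Identification enhanced generalised linear model estimation with nonignorable missing outcomes. arXiv:2204.10508.

\bibitem[Greenlees et al.(1982)]{greenlees}
Greenlees, J. S., Reece, W. S., and Zieschang, K. D. (1982). Imputation of missing values when the probability of response depends on the variable being imputed. {\em Journal of the American Statistical Association}, 77, 251--261.

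\bibitem[Heckman(1979)]{heckman}
Heckman, J. J. (1979). Sample selection bias as a specification error. {\em Econometrica}, 47, 153--161.

\bibitem[Liu et al.(2019)]{liu}
Liu, Y., Li, P., and Qin, J. (2019). Full-semiparametric-likelihood-based inference for non-ignorable missing data. arXiv:1908.01260.

\bibitem[Miao, Ding and Geng(2016)]{mdg}
Miao, W., Ding, P., and Geng, Z. (2016). Identifiability of normal and normal mixture models with nonignorable missing data. {\em Journal of the American Statistical Association}, 111, 1673--1683. arXiv:1509.03860.

\bibitem[Morikawa et al.(2026)]{morikawa}
Morikawa, K., Kano, Y., and Sugasawa, S. (2026). On ignorability beyond missing at random: completion-invariant missingness for nonmonotone missing data. arXiv:2611.16278.

\bibitem[Rubin(1976)]{rubin}
Rubin, D. B. (1976). Inference and missing data. {\em Biometrika}, 63, 581--592.

\bibitem[Sportisse et al.(2021)]{sportisse}
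Sportisse, A., Marbac, M., Laporte, F., Celeux, G., Boyer, C., Josse, J., and Biernacki, C. (2021). Model-based clustering with missing not at random data. arXiv:2112.10425.

\bibitem[Teicher(1963)]{teicher}
Teicher, H. (1963). Identifiability of finite mixtures. {\em Annals of Mathematical Statistics}, 34, 1265--1269.

\bibitem[Wang et al.(2014)]{wang}
Wang, S., Shao, J., and Kim, J. K. (2014). An instrumental variable approach for identification and estimation with nonignorable nonresponse. {\em Statistica Sinica}, 24, 1097--1116.

\end{thebibliography}

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Supplementary Materials}

Each proof compares two parameter values, unprimed and primed, that give the same observed distribution. Two preliminary remarks apply throughout.

First, the two subdensities agree at every $y$, even if $F$ has jumps. They agree almost everywhere, so they have the same one-sided limits. If $\beta\beta'\geq0$, both are continuous from the same side. Otherwise one can only jump up and the other can only jump down, so neither jumps.

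Second, we may exchange the two models, and we may replace $Y$ by $-Y$ in both. This reflection negates the slopes and the locations, and replaces $\kappa(\mu)$ by $-\kappa(-\mu)$. It leaves $F$ unchanged. In this way any pair of slopes reduces to one of three cases:
\begin{equation}\label{eq:cases}
\text{(i) }\ \beta\geq0>\beta';\qquad \text{(ii) }\ \beta,\beta'>0;\qquad \text{(iii) }\ \beta=\beta'=0.
\end{equation}

We need one lemma. It would be immediate from a change of variable if Condition \ref{B} allowed $\delta_2<0$ when $\delta_1>0$. Its proof shows that the condition as stated is enough.

\begin{lemma}\label{lem}
Assume Condition \ref{B}. Let $u$ and $v$ be strictly increasing affine functions with $u(y)\geq v(y)$ for large $y$. Let $q$ be a polynomial of degree one or two with positive leading coefficient. If
\[
D(y)=e^{q(y)}\,[F\{u(y)\}-F\{v(y)\}]
\]
is bounded as $y\to+\infty$, then it tends to zero.
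\end{lemma}

\begin{proof}
Taking $v(y)$ as the variable, we may assume that $v(y)=y$. There is nothing to prove if $u=v$. Otherwise there are $\varepsilon,C>0$ such that, for all large $y$,
\[
u(y)\geq y+\varepsilon,\qquad q\{u(y)\}\geq q(y)+\varepsilon,\qquad F\{u(y)\}-F(y)\leq Ce^{-q(y)}.
\]
Summing the last inequality along $y,u(y),u\{u(y)\},\ldots$ gives $1-F(y)\leq Ce^{-q(y)}/(1-e^{-\varepsilon})$. Thus $H=e^q(1-F)$ is bounded for large $y$.

Put $w=\theta_0+z/2$. For large enough $\theta_0$, we have $q(w)=\delta_1z^2+\delta_2z+\text{constant}$ with $\delta_1\geq0$ and $\delta_2>0$. Let $z\to+\infty$ in
\[
e^{q(w)}\{F(z)-F(w)\}=H(w)-e^{q(w)-q(z)}H(z).
\]
The last term tends to zero, because $q(w)-q(z)\to-\infty$. The left side is therefore bounded, and so tends to zero by Condition \ref{B}. Hence $H\to0$. Finally, $0\leq D\leq H$ for large $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
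Let $f$ and $f'$ be the two outcome densities. On a half-line $F(\alpha+\beta y)$ is bounded away from zero, so $f/f'$ is bounded there. This forces $\sigma\leq\sigma'$, and by symmetry $\sigma=\sigma'$. With $\lambda=(\mu'-\mu)/\sigma^2$, we obtain
\begin{equation}\label{eq:ratio}
\frac{F(\alpha+\beta y)}{F(\alpha'+\beta'y)}=\frac{f'(y)}{f(y)}=\exp\{\lambda(y-\mu)-\lambda^2\sigma^2/2\}.
\end{equation}

If $\beta\beta'\geq0$, the left side has a finite positive limit at one end of the line. Hence $\lambda=0$ and $\mu=\mu'$. Strict monotonicity of $F$ then gives $(\alpha,\beta)=(\alpha',\beta')$.

If $\beta\beta'<0$, let $z=\alpha+\beta y\to-\infty$. The denominator on the left of (\ref{eq:ratio}) tends to one, so
\begin{equation}\label{eq:tail}
e^{-\delta z}F(z)\to c,\qquad \delta=\lambda/\beta,\qquad \log c=-\delta(\alpha+\beta\mu+\delta\beta^2\sigma^2/2).
\end{equation}
Since $F(z)\to0$, we have $\delta>0$, and Condition \ref{A} fails. The constants $\delta$ and $c$ are determined by $F$. Exchanging the two models therefore gives $\delta=-\lambda/\beta'$, so $\beta'=-\beta$. These two cases yield all the assertions.
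\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
Apply Theorem \ref{thm:normal} at each $x$. This gives everything except (c), for which we need only exclude $\beta\beta'<0$. In that case (\ref{eq:tail}) shows that
\[
g(x,\alpha)+\beta\mu(x,\gamma)+\delta\beta^2\sigma^2(x,\theta)/2=-\delta^{-1}\log c
\]
for all $x$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mix} and \ref{thm:main}]
Theorem \ref{thm:mix} is a special case of Theorem \ref{thm:main}, so we prove the latter. Assume that we are in one of the cases (\ref{eq:cases}). List the distinct normal densities that occur in either model as $f_1,\ldots,f_L$, by decreasing variance and, for equal variances, by decreasing mean. Give a component weight zero in a model from which it is absent. For $k<m$, the function $\log(f_k/f_m)$ is a polynomial with positive leading coefficient. Its degree is two if $\sigma_k>\sigma_m$ and one if $\sigma_k=\sigma_m$. In particular, $f_m/f_k\to0$ as $y\to+\infty$.

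For every $k$, let $F_k(y)$ and $F_k'(y)$ denote (\ref{eq:latent}) with coefficients $(\alpha,\beta)$ and $(\alpha',\beta')$, respectively. Then
\begin{equation}\label{eq:obs}
p=\sum_k\pi_kf_kF_k=\sum_k\pi_k'f_kF_k'.
\end{equation}

\medskip\noindent{\em Case (i) is impossible.}
Let $m$ be the first index with $\pi_m>0$. Since $\beta\geq0$, the ratio $p/f_m$ has a finite positive limit as $y\to+\infty$.

Every component with $\pi_k'>0$ has $\sigma_k\leq\sigma_m$. Otherwise $\pi_k'F_k'\leq p/f_k\leq\sum_{j\geq m}f_j/f_k\to0$ as $y\to-\infty$, whereas $F_k'\to1$ there.

Now let $y\to+\infty$ in $p/f_m=\sum_k\pi_k'(f_k/f_m)F_k'$. The terms are nonnegative, so each is bounded. Those with $k\geq m$ tend to zero because $F_k'\to0$. A nonzero term with $k<m$ has $\sigma_k=\sigma_m$. It is therefore a constant times $e^{-\delta z}F(z)$ for some $\delta>0$, where $z\to-\infty$ is the argument of $F$ in $F_k'$. Being bounded, it tends to zero by Condition \ref{A}. Hence $p/f_m\to0$, a contradiction.

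\medskip\noindent{\em The common sign in cases (ii) and (iii).}
Exchanging the models if necessary, assume that $\beta>\beta'$, or that $\beta=\beta'$ and $\alpha\geq\alpha'$. The arguments of $F$ in $F_k$ and $F_k'$ differ by
\[
\frac{(\alpha-\alpha')\psi(\sigma_k)+(\beta-\beta')\{y-\kappa(\mu_k)\}}{\varphi(\sigma_k)}.
\]
Thus $F_k\geq F_k'$ for all $k$ and all large $y$, with strict inequality unless $(\alpha,\beta)=(\alpha',\beta')$. Rewrite (\ref{eq:obs}) as
\begin{equation}\label{eq:key}
\sum_k\pi_kf_k(F_k-F_k')=\sum_k(\pi_k'-\pi_k)f_kF_k'.
\end{equation}
It suffices to show that $\pi_k=\pi_k'$ for all $k$. The two mixtures then have the same components and weights, and the vanishing of (\ref{eq:key}) forces $(\alpha,\beta)=(\alpha',\beta')$.

\medskip\noindent{\em Case (ii).}
Suppose that the weights differ, and let $m$ be the first index with $\pi_m\neq\pi_m'$. Divide (\ref{eq:key}) by $f_m$ and let $y\to+\infty$, so that all the $F_k$ and $F_k'$ tend to one. The right side tends to $\pi_m'-\pi_m\neq0$. The terms $\pi_k(f_k/f_m)(F_k-F_k')$ on the left are nonnegative, so each is bounded. Those with $k\geq m$ tend to zero because $F_k-F_k'\to0$. The nonzero terms with $k<m$ tend to zero by Lemma \ref{lem}, with $q=\log(f_k/f_m)$. This is a contradiction.

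\medskip\noindent{\em Case (iii).}
Here $F_k\geq F_k'>0$ are constants. The $f_k$ are linearly independent, as we see by dividing a linear combination by its first nonzero term and letting $y\to+\infty$. So (\ref{eq:obs}) gives $\pi_kF_k=\pi_k'F_k'$, and hence $\pi_k\leq\pi_k'$ for all $k$. Both sets of weights sum to one, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t}]
Let $f$ and $f'$ be the two outcome densities. As $|y|\to\infty$,
\begin{equation}\label{eq:ttail}
f(y)=C_\nu\,\omega^\nu|y|^{-\nu-1}\{1+O(1/|y|)\},
\end{equation}
where $C_\nu>0$ depends only on $\nu$. As in the proof of Theorem \ref{thm:normal}, each of $f/f'$ and $f'/f$ is bounded on a half-line. Hence $\nu=\nu'$, and
\[
r(y):=\frac{F(\alpha+\beta y)}{F(\alpha'+\beta'y)}=\frac{f'(y)}{f(y)}=(\omega'/\omega)^\nu\{1+O(1/|y|)\}.
\]
This excludes case (i) of (\ref{eq:cases}), in which $r(y)\to\infty$ as $y\to+\infty$.

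If $\beta\neq\beta'$, we may therefore assume that $\beta>\beta'>0$. Then $r(y)\to1$ as $y\to+\infty$, so $\omega=\omega'$ and $\log r(y)=O(1/|y|)$ in both tails. Define a sequence by $\alpha'+\beta'y_{n+1}=\alpha+\beta y_n$. Since $\beta/\beta'>1$, a sufficiently negative $y_0$ makes $y_n\to-\infty$ geometrically. Thus
\[
\log F(\alpha'+\beta'y_n)=\log F(\alpha'+\beta'y_0)+\sum_{j<n}\log r(y_j)
\]
stays bounded, which contradicts $F(-\infty)=0$. So $\beta=\beta'$.

If $\alpha\neq\alpha'$, then $r>1$ everywhere or $r<1$ everywhere. Neither is possible, because $f$ and $f'$ both integrate to one. Hence $\alpha=\alpha'$ and $f=f'$, and (\ref{eq:ttail}) gives $\omega=\omega'$.

Finally, the characteristic function of $f$ is $\chi(\omega s)\sum_k\pi_ke^{is\mu_k}$, where $\chi$ is that of $t_\nu$. Since $\chi$ is nonzero near the origin, the exponential sums of the two models agree there. By analyticity they agree for all $s$. The two mixing distributions thus have the same characteristic function, and so the same atoms and weights.
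\end{proof}

\end{document}
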